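\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\VCSP}{VCSP}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calK}{\mathcal{K}}

\title{A Short Proof of the Classification of General-Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a valued constraint satisfaction problem (VCSP) one minimizes a sum of local cost
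functions over a finite set of labels. Costs are rational or infinite, so the problem
combines feasibility with optimization. Kolmogorov, Krokhin and Rol\'inek proved that,
for every constraint language with a cyclic fractional polymorphism, the basic LP
relaxation is exact once each variable is restricted to the labels it takes in feasible
assignments. Together with a hardness theorem of Kozik and Ochremiak, this classifies
VCSPs in terms of ordinary CSPs.

We give a short elementary proof of their theorem in full generality. We argue by
induction on the denominator of a rational LP solution, and show that two labels in the
support of a variable can always be merged without raising the cost. The proof
constructs no fractional polymorphisms and does not use LP duality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many discrete optimization problems ask for a labeling of variables that obeys some local
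rules and is as cheap as possible under some local costs. Minimum cut, vertex cover and
energy minimization in graphical models are familiar examples. If there are only rules,
one has a \emph{constraint satisfaction problem} (CSP). The \emph{valued} CSP (VCSP)
treats rules and costs together, by charging an infinite cost for a broken rule;
see~\cite{KZsurvey} for a survey.

These problems are NP-hard in general, and we assume P $\ne$ NP. One therefore fixes a
\emph{constraint language}, the set of cost functions from which instances may be built,
and asks which languages can be solved exactly in polynomial time. On finite domains the
answer is known. This paper is about the step that passes from CSPs to VCSPs.

\medskip\noindent
{\bf Related Work.}
Feder and Vardi~\cite{FV} conjectured that every CSP with a fixed language is tractable
or NP-hard. An algebraic criterion was proposed in~\cite{BJK} and confirmed by
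Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. The algebraic approach to VCSPs was
developed in~\cite{CCJK,CCCJZ}.

The languages solved by the basic LP relaxation (BLP) are those with symmetric fractional
polymorphisms of all arities~\cite{TZ12,KTZ}. When all costs are finite, arity two is
enough~\cite{Kol13,KTZ}, and the remaining finite-valued languages are
NP-hard~\cite{TZ16}. When infinite costs are allowed, Kozik and Ochremiak~\cite{KO} showed
that a tractable rigid core must have a cyclic fractional polymorphism. Kolmogorov,
Krokhin and Rol\'inek~\cite{KKR} proved that this condition is sufficient whenever the
underlying feasibility problem is tractable. Their theorem has since served as a black
box, for instance in~\cite{Kol19,BSL}, and we know of no other proof of it.

The proof in~\cite{KKR} lifts the language to a larger domain and builds symmetric
fractional polymorphisms of all arities for the lifted language, so that the
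characterization of BLP applies. The construction studies the sink components of a graph
of generalized operations. It uses Farkas' lemma to obtain a cost function with prescribed
minimizers, and again to obtain a stationary distribution on the graph.

\medskip\noindent
{\bf Our Contribution.}
We prove the theorem of~\cite{KKR} (Theorems~\ref{thm:main} and~\ref{thm:alg} below) by
working directly with an LP solution. Suppose its probabilities are multiples of $1/m$.
We form a new instance with one variable for each pair (variable, label in its support).
An assignment to the new instance relabels the LP solution. The statement for denominator
$m-1$ shows that some optimal relabeling merges two labels. Repeating this makes the
solution integral.

The whole argument is in Sections~\ref{sec:reduction} and~\ref{sec:merge}. It needs only
the routine Lemma~\ref{lem:closure} and the fact that a rational linear program with an
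optimum has a rational one. It does not use the characterization of BLP, the lifted
language, the graph of operations or Farkas' lemma. As in~\cite{KKR}, the hardness half of
the classification is quoted from~\cite{KO}.

Several ingredients come from earlier work. Writing a rational LP solution as lists of
labels is standard; see~\cite{TZ12}. Passing between $m-1$ and $m$ by deleting one entry
of a list is an idea of Kolmogorov~\cite{Kol13}. The binary function and the two-column
matrix in Section~\ref{sec:merge} are adapted from~\cite[Section~7.2]{KKR}, and the
argument of Section~\ref{sec:diag} is that of~\cite[Section~7.1]{KKR}. What is new is to
read the auxiliary instance off the LP solution, to apply the induction hypothesis to that
instance with a few constraints added, and to finish with a single contraction inequality.
These steps replace Sections~5 and~6 of~\cite{KKR} and its appendix.

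\section{Preliminaries}

\subsection{Valued Constraint Satisfaction Problems}

Fix a finite nonempty set $D$ of \emph{labels}, and write $[m]=\{1,\ldots,m\}$.
A \emph{cost function} is a map $f:D^n\to\mathbb{Q}\cup\{\infty\}$ with $n\ge1$. We put
$\dom f=\{x\mid f(x)<\infty\}$, and also write $\dom f$ for the function that is $0$ on
this set and $\infty$ elsewhere. For $A\subseteq D$, the unary function $u_A$ is $0$ on
$A$ and $\infty$ elsewhere.

\begin{definition}
An \emph{instance} $\calI$ has a finite set $V$ of variables, a finite set $T$ of
constraints, and the objective
\begin{equation}\label{eq:inst}
f_\calI(x)=\sum_{t\in T}f_t(x_{v(t,1)},\ldots,x_{v(t,n_t)}),\qquad x\in D^V,
\end{equation}
where each $f_t$ is a cost function of arity $n_t$ and each $v(t,j)$ is a variable. The
minimum of $f_\calI$ is $\Opt(\calI)$. An assignment $x$ is \emph{feasible} if
$f_\calI(x)<\infty$, and \emph{optimal} if $f_\calI(x)=\Opt(\calI)$.
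\end{definition}

A \emph{language} $\Gamma$ is a set of cost functions, possibly infinite. A
\emph{$\Gamma$-instance} has all its functions $f_t$ in $\Gamma$, and $\VCSP(\Gamma)$ is
the problem of finding an optimal assignment for such an instance. If all values are $0$
or $\infty$ we write $\CSP(\Gamma)$. The problem is \emph{tractable} if it has a
polynomial-time algorithm for every finite subset of $\Gamma$, and \emph{NP-hard} if it is
NP-hard for some finite subset. It is \emph{globally tractable} if one polynomial-time
algorithm handles all $\Gamma$-instances, with functions given as tables.

\subsection{Fractional Polymorphisms, Expressibility, Cores}

\begin{definition}
Let $\omega$ be a probability distribution on operations $g:D^r\to D$, which act on tuples
coordinatewise. It is a \emph{fractional polymorphism} of arity $r$ of a cost function $f$
if
\begin{equation}\label{eq:fpol}
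\sum_{g\in\supp\omega}\omega(g)\,f(g(x^1,\ldots,x^r))\le\frac1r\sum_{i=1}^r f(x^i)
\qquad\text{for all }x^1,\ldots,x^r\in\dom f.
\end{equation}
Let $\Gamma_\omega$ be the set of all cost functions satisfying~\eqref{eq:fpol}. A language
$\Gamma$ \emph{has} the fractional polymorphism $\omega$ if $\Gamma\subseteq\Gamma_\omega$.
\end{definition}

The following closure properties are well known~\cite{CCJK,CCCJZ}.

\begin{lemma}\label{lem:closure}
If $f\in\Gamma_\omega$, then $\dom f\in\Gamma_\omega$ and $\lambda f+\kappa\in\Gamma_\omega$
for all rationals $\lambda>0$ and $\kappa$. If $\calI$ is a $\Gamma_\omega$-instance, then
every cost function of the form $f(x)=\min_z f_\calI(x,z)$ is in $\Gamma_\omega$.
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:fpol} is preserved by positive scaling and by adding a constant. It
forces $g(x^1,\ldots,x^r)\in\dom f$ for all $g\in\supp\omega$, which is~\eqref{eq:fpol} for
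$\dom f$. Summing it over the constraints gives it for $f_\calI$. Finally, let
$f(x)=\min_z f_\calI(x,z)$ and pick a minimizing $z^i$ for each $x^i\in\dom f$. Then
$f(g(x^1,\ldots,x^r))\le f_\calI(g(x^1,\ldots,x^r),g(z^1,\ldots,z^r))$,
so~\eqref{eq:fpol} for $f_\calI$ implies~\eqref{eq:fpol} for $f$.
\end{proof}

Following~\cite{KKR}, we call $\Gamma$ a \emph{rigid core} if it contains $u_{\{d\}}$ for
every $d\in D$. The classification of all languages reduces to that of rigid
cores~\cite{KO}.

\subsection{Cyclic operations}

An operation $g$ of arity $r\ge2$ is \emph{cyclic} if it satisfies the identity
$g(x_1,\ldots,x_r)=g(x_2,\ldots,x_r,x_1)$. A fractional polymorphism of arity $r\ge 2$ is
\emph{cyclic} if every operation in its support is. The next theorem combines Corollary~51
and the proof of Theorem~50 in the full version of~\cite{KO}. We use it only for the
hardness half of the classification.

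\begin{theorem}[\cite{KO}]\label{thm:hard}
If a rigid core $\Gamma$ has no cyclic fractional polymorphism, then $\VCSP(\Gamma)$ is
NP-hard.
\end{theorem}

\subsection{Basic LP relaxation}

For an instance~\eqref{eq:inst}, the relaxation chooses a probability distribution
$\alpha_v$ on $D$ for each variable $v$, and a probability distribution $\mu_t$ on
$\dom f_t$ for each constraint $t$. The $j$th marginal of $\mu_t$ must equal
$\alpha_{v(t,j)}$ for all $t$ and $j$. Subject to this,
\[
\BLP(\calI)=\min\sum_{t\in T}\ \sum_{x\in\dom f_t}\mu_t(x)f_t(x),
\]
with $\BLP(\calI)=\infty$ if no choice is possible. A variable may occur several times in
a constraint, and, as in~\cite{KKR}, $\mu_t$ need not respect such repetitions. This is a
rational linear program of polynomial size. Point masses show that
$\BLP(\calI)\le\Opt(\calI)$.

\section{Main Result}

For a language $\Gamma$, put $\Feas(\Gamma)=\{\dom f\mid f\in\Gamma\}$. Thus
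$\CSP(\Feas(\Gamma))$ asks whether a $\Gamma$-instance has a feasible assignment.

\begin{definition}
A label $d$ is \emph{feasible for $v$} in $\calI$ if some feasible assignment gives $v$ the
label $d$. Let $D_v$ be the set of these labels. The \emph{$(1,\infty)$-minimal instance}
$\bar\calI$ is $\calI$ together with the constraints $u_{D_v}(x_v)$, $v\in V$.
\end{definition}

The instances $\calI$ and $\bar\calI$ have the same objective function, but their
relaxations may differ. The two theorems below are the main results of~\cite{KKR}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a rigid core. Then $\VCSP(\Gamma)$ is tractable if and only if
\begin{enumerate}
\item $\Gamma$ has a cyclic fractional polymorphism, and
\item $\CSP(\Feas(\Gamma))$ is tractable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:alg}
Let $\Gamma$ be any language with a cyclic fractional polymorphism. Then
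$\Opt(\calI)=\BLP(\bar\calI)$ for every $\Gamma$-instance $\calI$.
\end{theorem}

Let us deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:alg}. Condition~1 is necessary by
Theorem~\ref{thm:hard}. Condition~2 is necessary because an optimal assignment is feasible
whenever any assignment is. Now assume both, and take a finite $\Gamma'\subseteq\Gamma$,
which we may enlarge to contain every $u_{\{d\}}$. For a $\Gamma'$-instance $\calI$, we have
$d\in D_v$ exactly when $\calI$ with the extra constraint $u_{\{d\}}(x_v)$ has a feasible
assignment. So condition~2 lets us compute $\bar\calI$ in polynomial time, and one linear
program then gives $\Opt(\calI)$. To find an optimal assignment, treat the variables in
turn, each time adding a constraint $u_{\{d\}}(x_v)$ that leaves the optimum unchanged.

The same algorithm yields the corresponding statement from~\cite{KKR} on global
tractability.

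\begin{corollary}
If a rigid core $\Gamma$ has a cyclic fractional polymorphism and $\CSP(\Feas(\Gamma))$ is
globally tractable, then so is $\VCSP(\Gamma)$.
\end{corollary}

By~\cite{Bulatov,Zhuk}, a CSP whose relations are preserved by an idempotent cyclic
operation is tractable. Hence condition~1 implies condition~2, and every rigid core is
tractable or NP-hard. We do not use this fact. Note also that $D_v=D$ when all costs are
finite. So Theorem~\ref{thm:alg}, and therefore its proof below, covers the result
of~\cite{Kol13,KTZ} that BLP solves every finite-valued language with a binary symmetric
fractional polymorphism.

\section{Proof of Theorem~\ref{thm:alg}: Reduction to merging two labels}
\label{sec:reduction}

Fix a cyclic fractional polymorphism $\omega$ of $\Gamma$, of arity $r\ge2$. We prove the
theorem for the larger language $\Gamma_\omega$. First we write rational LP solutions as
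tables.

\begin{definition}
An \emph{$m$-solution} $X$ of an instance~\eqref{eq:inst} consists of
\begin{itemize}
\item for each variable $v$, a list $L_v$ of $m$ labels from $D_v$, repetitions allowed;
\item for each constraint $t$, an $m\times n_t$ matrix $X_t$ whose rows
$X_t^1,\ldots,X_t^m$ lie in $\dom f_t$ and whose $j$th column is a rearrangement of
$L_{v(t,j)}$, for every $j$.
\end{itemize}
Its cost is $\cost(X)=\frac1m\sum_{t\in T}\sum_{i\in[m]}f_t(X_t^i)$. Its \emph{size} is the
number of pairs $(v,a)$ such that $a$ occurs in $L_v$.
\end{definition}

\begin{theorem}\label{thm:Pm}
The following statement holds for every $m\ge1$.
\begin{itemize}
\item[$(P_m)$] Every $m$-solution $X$ of every $\Gamma_\omega$-instance $\calI$ satisfies
$\cost(X)\ge\Opt(\calI)$.
\end{itemize}
\end{theorem}

This implies Theorem~\ref{thm:alg}. Indeed,
$\BLP(\bar\calI)\le\Opt(\bar\calI)=\Opt(\calI)$, so we may assume that $\BLP(\bar\calI)$ is
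finite. Take a rational optimal solution $(\alpha,\mu)$ of the linear program, with common
denominator $m$. The constraints $u_{D_v}$ force $\alpha_v$ to be supported on $D_v$. Put
$m\alpha_v(a)$ copies of each label $a$ into $L_v$, and $m\mu_t(x)$ copies of each row $x$
into $X_t$. The result is an $m$-solution of $\calI$ of cost $\BLP(\bar\calI)$, and $(P_m)$
gives $\BLP(\bar\calI)\ge\Opt(\calI)$.

Now let $X$ be an $m$-solution of a $\Gamma_\omega$-instance $\calI$. We may assume that
$\calI$ contains the constraint $u_{D_v}(x_v)$ for every $v$. This function is in
$\Gamma_\omega$ by Lemma~\ref{lem:closure}: minimize $f_\calI$ over the other variables and
apply $\dom$. Adding it does not change $f_\calI$, and $X$ extends at no cost by taking the
single column $L_v$ as its matrix.

We turn the labels used by $X$ into variables. Let
\[
W=\{(v,a)\mid v\in V\text{ and }a\text{ occurs in }L_v\}.
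\]
Given $y:W\to D$, form the list $y(L_v)$ by replacing each entry $a$ of $L_v$ with
$y(v,a)$. Form the matrix $y(X_t)$ by replacing each entry $a$ in column $j$ of $X_t$ with
$y(v(t,j),a)$. The \emph{unfolding} of $X$ is the $\Gamma_\omega$-instance $\calJ$ with
variables $W$ and objective
\begin{equation}\label{eq:J}
f_\calJ(y)=\sum_{t\in T}\sum_{i\in[m]}\frac1m\,f_t\bigl(y(X_t)^i\bigr).
\end{equation}
It has one constraint $(t,i)$ for each row $i$ of each matrix $X_t$.

\begin{lemma}\label{lem:J}
The unfolding has the following properties.
\begin{itemize}
\item[(a)] $\Opt(\calJ)\le\cost(X)<\infty$.
\item[(b)] If $y$ is feasible for $\calJ$, then $y(v,a)\in D_v$ for all $(v,a)\in W$, and
the lists $y(L_v)$ and matrices $y(X_t)$ form an $m$-solution $y(X)$ of $\calI$ of cost
$f_\calJ(y)$.
\item[(c)] If $\sigma$ is feasible for $\calI$, then $y^\sigma(v,a)=\sigma(v)$ defines a
feasible assignment for $\calJ$.
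\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $y(v,a)=a$. For (b), note that $\calJ$ contains the constraint $u_{D_v}$ on
each variable $(v,a)$, and that the same substitution is made in $L_v$ and in every column
that rearranges it. For (c), we have $f_\calJ(y^\sigma)=f_\calI(\sigma)$.
\end{proof}

\begin{theorem}\label{thm:merge}
Let $m\ge2$ and assume $(P_{m-1})$. If distinct labels $a$ and $b$ occur in a list $L_v$,
then $\calJ$ has an optimal assignment $y$ with $y(v,a)=y(v,b)$.
\end{theorem}

Theorem~\ref{thm:Pm} follows by induction on $m$. If every list of $X$ is constant, then the
lists spell out an assignment of value $\cost(X)$, so $\cost(X)\ge\Opt(\calI)$. This proves
$(P_1)$. If $m\ge2$ and some list is not constant, take $y$ from Theorem~\ref{thm:merge}. By
Lemma~\ref{lem:J}, the $m$-solution $y(X)$ has cost $\Opt(\calJ)\le\cost(X)$, and its size is
smaller than that of $X$. After finitely many such replacements all lists are constant.

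It remains to prove Theorem~\ref{thm:merge}.

\section{Proof of Theorem~\ref{thm:merge}}\label{sec:merge}

Reorder $L_v=(a_1,\ldots,a_m)$ so that $a_1=a$ and $a_2=b$. For $y:W\to D$, write
$y_k=y(v,a_k)$. Define
\[
h(c,d)=\min\{f_\calJ(y)\mid y_1=c,\ y_2=d\}-\Opt(\calJ).
\]
Then $h\in\Gamma_\omega$ by Lemma~\ref{lem:closure}. Moreover $h\ge0$, and the zeros of $h$
are exactly the pairs $(y_1,y_2)$ with $y$ optimal for $\calJ$. Parts (b) and (c) of
Lemma~\ref{lem:J} give
\begin{equation}\label{eq:finite}
\dom h\subseteq D_v\times D_v\qquad\text{and}\qquad h(d,d)<\infty\ \text{ for all }d\in D_v.
\end{equation}
We must find a zero of $h$ on the diagonal. We first use $(P_{m-1})$ to find a symmetric
pair of zeros, and then use the cyclicity of $\omega$.

\subsection{A symmetric pair of zeros}\label{sec:pair}

For $y:W\to D$, consider the $m\times2$ matrix
\[
H(y)=\begin{pmatrix}
y_1&y_2\\ y_2&y_1\\ y_3&y_3\\ \vdots&\vdots\\ y_m&y_m
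\end{pmatrix},
\]
which has only its first two rows when $m=2$. Both columns are rearrangements of $y(L_v)$.
Let $h_k(y)$ be the value of $h$ on row $k$. As a function of $y$, each $h_k$ is a single
constraint on the variables $W$, with cost function $h$.

\begin{lemma}\label{lem:delete}
Let $y$ be optimal for $\calJ$ and let $S\subseteq[m]$. Then some optimal assignment $y'$
for $\calJ$ satisfies
\begin{equation}\label{eq:delete}
\sum_{k\in S}h_k(y')\ \le\ \sum_{k\in S}\frac1{m-1}\sum_{\ell\in[m]\setminus\{k\}}h_\ell(y).
\end{equation}
\end{lemma}

\begin{proof}
Call the right-hand side $\beta$; we may assume it is finite. Choose a positive integer $M$
such that $M(f_\calJ(z)-\Opt(\calJ))>\beta$ for every assignment $z$ that is not optimal for
$\calJ$. Let $\calK$ be the $\Gamma_\omega$-instance with variables $W$ and objective
\[
f_\calK(z)=Mf_\calJ(z)+\sum_{k\in S}h_k(z).
\]
Its constraints are those of $\calJ$, each scaled by $M$, and the $h_k$ with $k\in S$. We
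construct an $(m-1)$-solution of $\calK$:
\begin{itemize}
\item the variable $(w,c)$ gets the list $y(L_w)$ with one occurrence of $y(w,c)$ deleted;
\item the constraint $(t,i)$ gets the matrix $y(X_t)$ with row $i$ deleted;
\item the constraint $h_k$ gets the matrix $H(y)$ with row $k$ deleted.
\end{itemize}

There are three things to check. First, suppose that the $j$th variable of a constraint is
$(w,c)$. Before the deletion, column $j$ of its matrix is a rearrangement of $y(L_w)$, and
the entry deleted from that column is $y(w,c)$. So what remains is a rearrangement of the
list of $(w,c)$. Second, all remaining rows have finite cost, because $y$ is feasible for
$\calJ$ and $\beta<\infty$. Third, the list of $(w,c)$ consists of labels from $D_w$, and
each $d\in D_w$ is feasible for $(w,c)$ in $\calK$. To see this, take a feasible assignment
$\sigma$ for $\calI$ with $\sigma(w)=d$. Then $y^\sigma$ is feasible for $\calJ$, and
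$h_k(y^\sigma)=h(\sigma(v),\sigma(v))<\infty$ for every $k$ by~\eqref{eq:finite}.

Each row of $y(X_t)$ survives in exactly $m-1$ of the $m$ matrices obtained from it. Hence
the constraints $(t,i)$ together cost $Mf_\calJ(y)=M\Opt(\calJ)$. The constraints $h_k$
together cost $\beta$. By $(P_{m-1})$, some assignment $y'$ has
$f_\calK(y')\le M\Opt(\calJ)+\beta$, that is,
\[
M\bigl(f_\calJ(y')-\Opt(\calJ)\bigr)+\sum_{k\in S}h_k(y')\le\beta.
\]
All terms on the left are nonnegative. So $y'$ satisfies~\eqref{eq:delete}, and it is
optimal for $\calJ$ by the choice of $M$.
\end{proof}

\begin{proposition}\label{prop:pair}
There are labels $c,d$ with $h(c,d)=h(d,c)=0$.
\end{proposition}

\begin{proof}
Put $C(y)=\sum_{k=1}^m h_k(y)$. Every optimal $y$ has $h_1(y)=0$, and $h_k(y)<\infty$ for
$k\ge3$ by Lemma~\ref{lem:J}(b) and~\eqref{eq:finite}. Lemma~\ref{lem:delete} with $S=\{2\}$
therefore gives an optimal assignment on which $h_2$, and hence $C$, is finite.

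Choose an optimal $y$ for which $C(y)$ is least, and apply Lemma~\ref{lem:delete} with
$S=\{2,\ldots,m\}$. We have $h_1(y)=h_1(y')=0$, and each of $h_2(y),\ldots,h_m(y)$ occurs
$m-2$ times on the right of~\eqref{eq:delete}. Thus
\[
C(y)\le C(y')\le\frac{m-2}{m-1}\,C(y).
\]
Since $0\le C(y)<\infty$, this forces $C(y)=0$. In particular $h(y_1,y_2)=h(y_2,y_1)=0$.
\end{proof}

\subsection{A zero on the diagonal}\label{sec:diag}

Let
\[
A=\{c\in D\mid h(c,d)=h(d,c)=0\text{ for some }d\in D\}.
\]
This set is nonempty by Proposition~\ref{prop:pair}, and $A\subseteq D_v$
by~\eqref{eq:finite}. Since $h\ge0$, inequality~\eqref{eq:fpol} shows that the set of zeros
of $h$ is closed under every $g\in\supp\omega$. So is $A$: if $d_1,\ldots,d_r$ witness that
$c_1,\ldots,c_r\in A$, then $g(d_1,\ldots,d_r)$ witnesses that $g(c_1,\ldots,c_r)\in A$.

Choose $c\in A$ to minimize $\delta=h(c,c)$, which is finite by~\eqref{eq:finite}. Let $d$ be
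a witness for $c$; then $d\in A$ as well. Apply~\eqref{eq:fpol} to the $r$ pairs
\[
(c,d),\ (d,c),\ (c,c),\ \ldots,\ (c,c).
\]
Their first coordinates form the tuple $(c,d,c,\ldots,c)$, and their second coordinates form
its cyclic shift $(d,c,c,\ldots,c)$. So each $g\in\supp\omega$ maps these pairs to a pair
$(e_g,e_g)$ with $e_g\in A$. By the choice of $c$,
\[
\delta\le\sum_{g\in\supp\omega}\omega(g)\,h(e_g,e_g)\le\frac{r-2}{r}\,\delta.
\]
Hence $h(c,c)=\delta=0$, and $\calJ$ has an optimal assignment with $y(v,a)=y(v,b)=c$. This
proves Theorem~\ref{thm:merge}, and with it Theorems~\ref{thm:Pm}, \ref{thm:alg}
and~\ref{thm:main}.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BSL}
M.~Bodirsky, \v{Z}.~Semani\v{s}inov\'a, and C.~Lutz,
\emph{The complexity of resilience problems via valued constraint satisfaction},
arXiv:2309.15654.

\bibitem{Bulatov}
A.~Bulatov,
\emph{A dichotomy theorem for nonuniform CSPs},
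in Proc.\ FOCS 2017, pp.~319--330.

\bibitem{BJK}
A.~Bulatov, P.~Jeavons, and A.~Krokhin,
\emph{Classifying the complexity of constraints using finite algebras},
SIAM J.\ Comput., 34 (2005), pp.~720--742.

\bibitem{CCCJZ}
D.~Cohen, M.~Cooper, P.~Creed, P.~Jeavons, and S.~\v{Z}ivn\'y,
\emph{An algebraic theory of complexity for discrete optimization},
SIAM J.\ Comput., 42 (2013), pp.~1915--1939.

\bibitem{CCJK}
D.~Cohen, M.~Cooper, P.~Jeavons, and A.~Krokhin,
\emph{The complexity of soft constraint satisfaction},
Artificial Intelligence, 170 (2006), pp.~983--1016.

\bibitem{FV}
T.~Feder and M.~Vardi,
\emph{The computational structure of monotone monadic SNP and constraint satisfaction:
a study through Datalog and group theory},
SIAM J.\ Comput., 28 (1998), pp.~57--104.

\bibitem{Kol13}
V.~Kolmogorov,
\emph{The power of linear programming for finite-valued CSPs: a constructive
characterization},
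in Proc.\ ICALP 2013, pp.~625--636; arXiv:1207.7213.

\bibitem{Kol19}
V.~Kolmogorov,
\emph{Testing the complexity of a valued CSP language},
arXiv:1803.02289.

\bibitem{KKR}
V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek,
\emph{The complexity of general-valued CSPs},
SIAM J.\ Comput., 46 (2017), pp.~1087--1110; arXiv:1502.07327.

\bibitem{KTZ}
V.~Kolmogorov, J.~Thapper, and S.~\v{Z}ivn\'y,
\emph{The power of linear programming for general-valued CSPs},
SIAM J.\ Comput., 44 (2015), pp.~1--36.

\bibitem{KO}
M.~Kozik and J.~Ochremiak,
\emph{Algebraic properties of valued constraint satisfaction problem},
in Proc.\ ICALP 2015; full version arXiv:1403.0476.

\bibitem{KZsurvey}
A.~Krokhin and S.~\v{Z}ivn\'y,
\emph{The complexity of valued CSPs},
in The Constraint Satisfaction Problem: Complexity and Approximability,
Dagstuhl Follow-Ups 7, 2017, pp.~233--266.

\bibitem{TZ12}
J.~Thapper and S.~\v{Z}ivn\'y,
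\emph{The power of linear programming for valued CSPs},
in Proc.\ FOCS 2012, pp.~669--678.

\bibitem{TZ16}
J.~Thapper and S.~\v{Z}ivn\'y,
\emph{The complexity of finite-valued CSPs},
J.\ ACM, 63 (2016), Article 37.

\bibitem{Zhuk}
D.~Zhuk,
\emph{A proof of the CSP dichotomy conjecture},
J.\ ACM, 67 (2020), Article 30.

\end{thebibliography}
\end{document}
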